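# Bypassing in the two-dimensional disordered exclusion process: current and density profile in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenched disorder makes the one-dimensional asymmetric exclusion process phase separate. Szavits-Nossan and Uzelac argued that this does not happen on a square lattice with randomly broken longitudinal bonds, provided the longitudinal rate $p_x$ vanishes before the lattice becomes infinite. We take the thermodynamic limit first and prove bounds that do not depend on the size. With $K^2=p_y/p_x$ the ratio of transverse to longitudinal rates, the current follows the mean-field parabola up to a relative error $K^{-1+o(1)}$. The stationary density profile has variance $K^{-1+o(1)}$, and this exponent is optimal. Away from half filling we determine the profile to leading order and show that its histogram is asymptotically Gaussian, with an explicit variance.

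## 1. Introduction

In a one-dimensional driven system every particle must cross the slowest part of the lattice. For the totally asymmetric simple exclusion process (TASEP) with random rates, this produces a plateau in the current-density relation and the coexistence of two densities [1, 2]. The plateau was established rigorously by Sly [3] and, for dilute disorder, by Bahadoran and Bodineau [4]. Both proofs use last-passage percolation, which is not available once particles can pass each other.

Szavits-Nossan and Uzelac [5] asked whether coexistence survives when defects can be bypassed. Their positive example of its absence is a two-dimensional TASEP with symmetric transverse hopping and a fraction $c$ of broken longitudinal bonds. For $p_x\to0$ they treated each column as well mixed, and observed that long bottlenecks then disappear as the lattice grows. Their simulations show a nearly parabolic current and a single-peaked histogram of densities.

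That argument is heuristic. It also needs a whole column to mix between longitudinal jumps, which they estimated to require $p_x\lesssim L^{-2}$ for linear size $L$. They left the true range of validity open.

Related later work includes linear and renormalization-group analyses of continuum equations with columnar disorder [6]. There is also a rigorous hydrodynamic theory for finitely many lanes that are homogeneous along the drive [7]. We know of no earlier rigorous estimate for the model of [5] in the thermodynamic limit.

The purpose of this paper is to treat that limit at fixed $p_x$. Columns then never mix, and the lattice contains arbitrarily large blocked regions. We show that these regions cannot control the steady state, and we find the exact order of the inhomogeneities that remain.

Three ideas are borrowed. We subtract a linear fluctuation field, as Da Prato and Debussche did for stochastic equations [8]. We represent a height function by a backward random walk, as in the adjoint method [9]. We count paths as in the theory of greedy lattice animals [10].

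Section 2 states the result and expands the dynamics around the mean-field solution. Section 3 treats the current and section 4 the density profiles. Section 5 concludes, and two probabilistic lemmas are proved in the Appendix.

## 2. Bypassing by transverse hopping at fixed anisotropy

We place $\rho V$ particles on a torus of $V=L_xL_y$ sites $z=(x,y)$, with occupation numbers $\tau(z)\in\{0,1\}$. Let $e_1=(1,0)$. Each bond from $z$ to $z+e_1$ is independently broken, $\omega(z)=0$, with probability $c$, and regular, $\omega(z)=1$, otherwise. Subject to exclusion, a particle crosses a regular bond forwards at rate $p_x$ and jumps to each vertical neighbour at rate $p_y$. We measure time in units of $1/p_x$ and set
$$D=K^2=p_y/p_x,\qquad q=1-c,\qquad \chi=\rho(1-\rho),\qquad \xi=\omega-q .$$

For a function $f$ on the torus we write
$$f'(z)=f(z+e_1),\qquad \nabla f(z)=f(z)-f(z-e_1),\qquad \ell f=(1-\rho)f-\rho f'.$$
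The vertical forward difference is $\partial_y$, the vertical Laplacian is $\Delta$, and $[f]_m(x,y)=m^{-1}\sum_{i=0}^{m-1}f(x,y+i)$. We use $(\cdot,\cdot)$ and $|\cdot|_p$ for the $\ell^2$ product and the $\ell^p$ norms.

The bracket $\langle\cdot\rangle$ is the average in any stationary state at fixed $\omega$. The symbol $\mathbb E$ averages also over $\omega$ and over a uniformly chosen site, and $\|\cdot\|_p$ is the corresponding $L^p$ norm. The current per lane, in units of $p_x$, is
$$j=V^{-1}\sum_z\langle J(z)\rangle,\qquad J=\omega\tau(1-\tau').$$

Linearizing the stationary mean-field equation around $\rho$ gives
$$Ag_0=\chi\nabla\xi,\qquad A=D\Delta-q\nabla\ell, \tag{1}$$
where $g_0$ has spatial mean zero. The operator $A$ generates a random walk. Its semigroup $S_t$ is the product of a vertical kernel $P_t$ and a horizontal kernel $Q_t$. The Fourier symbol of $-A$ is $\lambda(k)+\Omega(l)$, where
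$$\lambda(k)=q\,[1-\cos k+i(1-2\rho)\sin k],\qquad \Omega(l)=2D(1-\cos l).$$

### 2.1. Main results

**Theorem.** *Fix $c\in(0,1)$, $\delta\in(0,1/2)$ and a compact interval $I\subset(0,1)$. There are constants $\kappa,K_0,C$ such that the following holds whenever $\rho\in I$, $K\ge K_0$ and*
$$L_x\ge K^\kappa,\qquad L_y\ge K^\kappa\ln L_x. \tag{2}$$

*(i) The current satisfies*
$$\mathbb E\,|j-(1-c)\rho(1-\rho)|\le CK^{-1+\delta}.$$

*(ii) The stationary profile and the instantaneous local density satisfy*
$$C^{-1}K^{-1}\le \mathbb E(\langle\tau\rangle-\rho)^2\le CK^{-1+\delta},\qquad \mathbb E([\tau]_{\lceil K\rceil}-\rho)^2\le CK^{-1+\delta}.$$

*(iii) If $1/2\notin I$, then*
$$\mathbb E\,|\langle\tau\rangle-\rho-g_0|\le CK^{-1+\delta}.$$
*In this case let $K\to\infty$ and let $\rho$ converge, with any sizes obeying (2). The histogram of $\sqrt K(\langle\tau(z)\rangle-\rho)$ converges weakly, in probability, to the centred Gaussian law with variance*
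$$s^2=c(1-c)\chi^2\int_{-\pi}^{\pi}\frac{dk}{4\pi}\,\frac{1-\cos k}{|\lambda(k)|\operatorname{Re}\sqrt{\lambda(k)}}. \tag{3}$$

Condition (2) includes every thermodynamic limit at fixed $K$ with $\ln L_x=o(L_y)$, in particular $L_x\sim L_y$. The logarithm is necessary. If $L_y$ is a small multiple of $\ln L_x$, some column is entirely broken with high probability, and $j=0$.

By (i) and the strict concavity of the parabola, any plateau of the limiting current inside $I$ has width $O(K^{-(1-\delta)/2})$. By (ii), the histogram has width $(p_x/p_y)^{1/4+o(1)}$ at every density.

### 2.2. Expansion around the mean-field solution

We write $X\lesssim Y$ if $X\le CY$, with $C$ independent of $K$ and of the sizes. We write $X\preceq Y$ if $X\lesssim K^\gamma Y$ for every $\gamma>0$. Constants may depend on moment exponents. Put
$$m=\lceil K^{\delta/2}\rceil,\qquad \varepsilon=m/K,\qquad \mu=1/K.$$
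A bound $\preceq\varepsilon$ thus implies a bound $\lesssim K^{-1+\delta}$.

Run the stationary process for all real times, using Poisson clocks $N_e$ on the bonds. Their rates are $r_e=1$ on horizontal bonds and $r_e=D$ on vertical ones, where a ring exchanges the two occupation numbers. Let $\mathcal F_t$ contain $\omega$ and the history up to time $t$. Then
$$d\tau=(D\Delta\tau-\nabla J)\,dt+dM,\qquad dM=\sum_e\zeta_e(\delta_{e^+}-\delta_{e^-})(dN_e-r_edt),$$
where $e^\pm$ are the ends of $e$, and $\zeta_e$ is predictable with $|\zeta_e|\le1$. Define
$$\psi=\chi(\mu-A)^{-1}\xi,\qquad g=-\nabla\psi,\qquad u_t=\int_{-\infty}^tS_{t-r}\,dM_r,$$
$$\varphi=g+u,\qquad a=\tau-\rho-\varphi .$$
The integral converges because $M$ has zero total mass. All these fields are stationary in time.

Since $Ag=\chi\nabla\xi-\mu\nabla\psi$, the residual $a$ obeys an equation without noise:
$$\dot a=D\Delta a-\nabla F,\qquad F=J-q\ell\varphi-\chi\xi+\mu\psi. \tag{4}$$
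The spatial mean of $\langle F\rangle$ is $j$, because $\varphi$ has zero spatial mean and $\mu\psi$, $\chi\xi$ have equal means.

Expanding $J$ gives two exact forms of $F$:
$$F=q\chi+R+\alpha a-\beta a', \tag{5}$$
$$F=q\chi+R+q(\ell a-aa')+G. \tag{6}$$
Here
$$R=\xi\ell\varphi-\omega\varphi\varphi'+\mu\psi,\qquad G=\xi(\ell a-aa')-\omega\varphi a'-\omega\varphi'a,$$
$$\alpha=\omega(1-\tau'),\qquad \beta=\omega(\rho+\varphi).$$

We want to use $\alpha$ and $\beta$ as jump rates, but $\beta$ can be negative. Let $\tilde\beta$ be the point of $[0,2]$ nearest to $[\beta]_m$, and put $\tilde R=R-(\beta-\tilde\beta)a'$. Then (5) also holds with $\tilde R,\tilde\beta$ in place of $R,\beta$.

### 2.3. Size of the remainder

The remainder is small only after averaging. For $i=0,1$ let
$$\mathcal K_if(t)=\int_0^1(1-s)^iP_sf(t-s)\,ds,\qquad\text{so that}\qquad (\partial_t-D\Delta)\mathcal K_1f=f-\mathcal K_0f. \tag{7}$$

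For $0<s\le2$ we use the standard bounds
$$|P_s|_\infty+|\partial_yP_s|_1\lesssim (K\sqrt s)^{-1}. \tag{8}$$
These bounds, and the boundedness of $|S_s|_1$, remain valid when the kernels are weighted by $\exp(C\,\mathrm{dist}/K^4)$.

We also use summation by parts. With $B_mf(x,y)=\sum_{i=0}^{m-1}(1-\frac{i+1}m)f(x,y+i)$,
$$(f-[f]_m)\,h=-\partial_y(h\,B_mf)+B_mf(x,y+1)\,\partial_yh. \tag{9}$$

**Lemma 1.** *Let $t_0\le t-1$ and $\tilde u_s=\int_{t_0}^sS_{s-r}dM_r$. Let $f,f_s$ be $\mathcal F_{t_0}$-measurable functions on the torus, and let $\bar f$ be the spatial mean of $f$. For $p\ge2$, the $L^p$ norms conditional on $\mathcal F_{t_0}$ satisfy:*

*(a) $\|(f,\tilde u_t)\|\lesssim|f-\bar f|_2$;*

*(b) $\big\|\int_{t-1}^t(f_s,\tilde u_s)ds\big\|^2\lesssim\iint_{t-1<r<s<t}|(f_s,S_{s-r}f_r)|\,dr\,ds$;*

*(c) $\|\mathcal K_i(\omega\tilde u\tilde u')(z,t)\|\lesssim K^{-1}$.*

*The constants do not depend on $t_0$, and $t_0=-\infty$ is allowed.*

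The proof is in the Appendix. We next collect the static quantities that must be controlled:
$$\mathfrak m=K^{1/2}|g|+K|\mu\psi|+m^{1/2}|[\xi]_m|+K\sum_{i=0,1}|\mathcal K_i(\xi\ell g)|+K^2v,$$
where
$$v(x,y)=\iint_{0<r<s<1}\Big|\sum_{y_1,y_2}P_r(y_1-y)\,\xi(x,y_1)\,P_{s-r}(y_2-y_1)\,\xi(x,y_2)\,P_s(y_2-y)\Big|\,dr\,ds.$$
We claim that $\|\mathfrak m\|_p\lesssim\sqrt{\ln K}$ for every $p$.

Put $\Sigma=\mu+k^2+K^2l^2$, so that $\Sigma\lesssim|\mu+\lambda+\Omega|$. Under (2), Fourier sums are comparable with integrals, and
$$\frac1V\sum_{k,l}\frac{k^2}{\Sigma^2}\lesssim\frac{\ln K}K,\qquad \frac1V\sum_{k,l}\frac{\mu^2}{\Sigma^2}\lesssim \frac1{K^2},\qquad \frac1V\sum_{k,l}\frac{|k|}{\Sigma}\lesssim\frac1K .$$
Thus $g=\mathsf g*\xi$ with
$$|\mathsf g|_2^2\lesssim K^{-1}\ln K,\qquad |\mathsf g|_\infty\lesssim K^{-1},\qquad |\mathsf g|_1\lesssim K. \tag{10}$$

The $L^p$ norm of a linear form in $\xi$ is at most a constant times the $\ell^2$ norm of its coefficients. This handles the first three terms of $\mathfrak m$. For a quadratic form, the corresponding bound is the absolute trace plus the Hilbert–Schmidt norm [11].

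- For $\mathcal K_i(\xi\ell g)$, these are $\lesssim K^{-1}$ and $\lesssim K^{-1}\sqrt{\ln K}$, by (8) and (10).
- For the form inside $v$, they are $\lesssim K^{-2}[s(s-r)]^{-1/2}$ and $\lesssim K^{-2}s^{-1/2}[r(s-r)]^{-1/4}$. Both are integrable.

This proves the claim.

Define the weighted maximum
$$f^*(z)=\max_{\tilde z}e^{-\mathrm{dist}(z,\tilde z)/K^4}|f(\tilde z)|.$$
Passing from $f$ to $f^*$ multiplies a uniform $L^p$ bound by at most $CK^{8/p}$. For an integer $T\ge K^{16}$, fixed in section 3.2, let
$$n_1=1+\mathfrak m^*,\qquad n_2(t)=K\,(S_{T-2}u_{t-T})^*,\qquad n=n_1+n_2.$$
The field $n(t)$ is $\mathcal F_{t-T}$-measurable. Fourier summation gives $|S_r-V^{-1}|_2\lesssim r^{-1/4}$. Together with Lemma 1(a) and the claim, this shows that $\|n\|_p\preceq1$ for every $p$.

**Lemma 2.** *Let $d=\lceil4/\delta\rceil+1$. For $f=R$ or $\tilde R$, and every $p\ge2$,*
$$\mathbb E\big[\,|\mathcal K_if(z,t)|^p\,\big|\,\mathcal F_{t-T}\big]^{1/p}\lesssim\varepsilon\,n(z,t)^d,$$
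*uniformly in $z$ and $T$. Moreover,*
$$\|\mathcal K_iR\|_p\preceq\varepsilon,\qquad \|a\|_p+\|F\|_p+K\|\partial_ya\|_p\preceq1. \tag{11}$$

*Proof.* All norms in this proof are conditional on $\mathcal F_{t-T}$, at a fixed site. We have $n(\tilde z)\le n(z)e^{\mathrm{dist}(z,\tilde z)/K^4}$. Hence the kernels in (8) preserve bounds by powers of $n$.

For $s\in[t-2,t]$, write $u_s=U_s+\tilde u_s$ with $t_0=t-T$. The first part is $U_s=S_{s-t+T}u_{t-T}$, and $|U_s|\lesssim n/K$. Insert $\varphi=g+U+\tilde u$ in $R$ and apply $\mathcal K_i$.

- The terms without $\tilde u$ contribute $\lesssim n^2/K$, by the definition of $n$.
- The term $\xi\ell\tilde u$ contributes $\lesssim\sqrt v\le n/K$, by Lemma 1(b).
- The products of $\omega(g+U)$ with $\tilde u'$, and of $\omega(g+U)'$ with $\tilde u$, contribute $\lesssim\int_0^1nK^{-1/2}(K\sqrt s)^{-1/2}ds\lesssim n/K$, by Lemma 1(a).
- The term $\omega\tilde u\tilde u'$ contributes $\lesssim1/K$, by Lemma 1(c).

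This proves the bound for $R$.

On $[t-2,t]$, the fields $\varphi,a,F,\beta$ have norms $\lesssim n$. Duhamel's formula for (4) gives
$$a=\mathcal K_0a-\nabla\mathcal K_1F.$$
So (8) yields $\|\partial_ya\|\lesssim n/K$ on $[t-1,t]$. By (8) and (9),
$$\|\mathcal K_i((\beta-[\beta]_m)a')\|\lesssim mn^2/K .$$

Finally, $[\beta]_m-q\rho=\rho[\xi]_m+[\omega\varphi]_m$ has norm $\lesssim nm^{-1/2}$ in every $L^p$. Since $q\rho$ lies in the interior of $[0,2]$,
$$|[\beta]_m-\tilde\beta|\lesssim|[\beta]_m-q\rho|^{d-1}.$$
The right side has norm $\lesssim n^{d-1}/K$, by the choice of $d$. This proves the bound for $\tilde R$. Taking full expectations gives (11). ∎

## 3. Current-density relation

### 3.1. A backward walk

The row sums of $a$ have total zero and form a stationary solution of the vertical heat equation. They therefore vanish. Hence $a=-\nabla h$ for a periodic height function satisfying $\dot h=D\Delta h+F$. We normalize the row sums of $h$ to be zero at time $0$.

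Put $\Theta=\mathcal K_1\tilde R$ and $\tilde h=h-\Theta$. By (5) and (7),
$$\partial_t\tilde h=D\Delta\tilde h+\alpha\,[\tilde h(z-e_1)-\tilde h(z)]+\tilde\beta\,[\tilde h(z+e_1)-\tilde h(z)]+q\chi+\mathcal E, \tag{12}$$
$$\mathcal E=\mathcal K_0\tilde R-\alpha\nabla\Theta+\tilde\beta\,(\nabla\Theta)' .$$

Fix a horizon $H$ and the whole history of the particles. Let $Z_s=(X_s,Y_s)$, $0\le s\le H$, start at a uniformly chosen site. It jumps up and down at rate $D$, left at rate $\alpha(Z_s,H-s)$, and right at rate $\tilde\beta(Z_s,H-s)$.

We construct $Z$ from a simple random walk $Y$ and a Poisson process $\mathcal N$ of rate 3, which is thinned to give the horizontal jumps. Both $Y$ and $\mathcal N$ are independent of each other and of the particle system.

By (12), the spatial mean of $\tilde h(\cdot,H)$ equals the average over the walk of
$$\tilde h(Z_H,0)+q\chi H+\int_0^H\mathcal E(Z_s,H-s)\,ds .$$
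At fixed $\omega$, the expectation of this spatial mean grows at rate $j$. Dividing by $H$ and letting $H\to\infty$, we obtain
$$\mathbb E(q\chi-j)_+\le\Lambda(|\mathcal E|), \tag{13}$$
where, for a nonnegative field $W$,
$$\Lambda(W)=\limsup_{H\to\infty}\frac1H\,\mathbb E\int_0^HW(Z_s,H-s)\,ds.$$
The functional $\Lambda$ is monotone and subadditive.

The horizontal motion is correlated with $\mathcal E$ and may seek out its largest values. In one dimension the walk could stay inside a bottleneck. Here the independent vertical motion prevents this.

**Lemma 3.** *Let $T\ge2$ be an integer, $p\ge8$ and $W\ge0$.*

*(a) Suppose $W$ is adapted and $\mathbb E[W(z,t)^p\mid\mathcal F_{t-T}]\le\sigma^p$ for all $z,t$. Then $\Lambda(W)\lesssim T^{1/p}\sigma$.*

*(b) Suppose $W$ is a translation-covariant function of $\omega$. Suppose that changing row $\tilde y$ of $\omega$ changes $W(x,y)$ by at most $\mathcal I(\tilde y-y)$, where $|\mathcal I|_1\le B$. Then*
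$$\Lambda(W)\lesssim T^{1/p}\|W\|_p+B\Big(T^{-1/5}+\sqrt{\ln V/L_y}\Big).$$

The proof is in the Appendix.

### 3.2. Lower bound on the current

Let $\widehat W=|\mathcal E|/(\varepsilon n^d)$. Then
$$|\mathcal E|\lesssim\varepsilon\,(\widehat W^2+n_1^{2d}+n_2^{2d}).$$
We estimate the three terms in turn.

*Disorder.* Every term of $\mathfrak m$ is bounded by a fixed power of $K$. The vertical range of $(\mu-A)^{-1}$ is $K^{3/2}$, and that of $P_s$ is at most $K$, with exponential tails. Hence changing row $\tilde y$ changes $\mathfrak m(x,y)$ by at most $K^Ce^{-|\tilde y-y|/K^4}$. The same then holds for $n_1$.

So Lemma 3(b) applies to $n_1^{2d}$ with $B=K^{\kappa_0}$, where $\kappa_0$ depends only on $\delta$. We now fix $T=\lceil K^{5\kappa_0+16}\rceil$. We take $\kappa$ large enough that (2) gives $B\sqrt{\ln V/L_y}\lesssim1$. Since $p$ can still be arbitrarily large, $\Lambda(n_1^{2d})\preceq1$.

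*Recent noise.* By Lemma 2, all moments of $\widehat W(z,t)$ conditional on $\mathcal F_{t-T}$ are bounded. Lemma 3(a) gives $\Lambda(\widehat W^2)\preceq1$.

*Old noise.* Decompose
$$S_{T-2}u_{t-T}=\sum_{i\ge0}U^{(i)},\qquad U^{(i)}=\int_{t-2^{i+1}T}^{t-2^iT}S_{t-2-r}\,dM_r,$$
and put $n^{(i)}=K(U^{(i)})^*$. By Lemma 1(a), the $L^p$ norms of $n^{(i)}$ conditional on $\mathcal F_{t-2^{i+1}T}$ are $\lesssim K^2(2^iT)^{-1/4}$. Also,
$$n_2^{2d}\lesssim\sum_i2^{id/4}(n^{(i)})^{2d}.$$
Lemma 3(a) with $p=8$ therefore gives
$$\Lambda(n_2^{2d})\lesssim\sum_{i\ge0}2^{id/4}(2^iT)^{1/8}\big[K^2(2^iT)^{-1/4}\big]^{2d}\lesssim1 .$$
Summing the infinite series is legitimate. On a fixed torus, $\Lambda$ of its tail is at most the expected maximum of the tail over all sites, which tends to zero.

With (13), we conclude that
$$\mathbb E(q\chi-j)_+\preceq\varepsilon. \tag{14}$$

### 3.3. Energy balance

We now show that (14) forces the residual to be small. Put
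$$b=a'-a,\qquad \mathcal A=\|a\|_2+K\|\partial_ya\|_2,\qquad \Pi=(1-D\Delta)^{-1}.$$
The operator $\Pi$ is an average, and the kernel of $\Pi\partial_y$ has $\ell^1$ norm $\lesssim1/K$.

Both $G$ and $Gb$ are sums of terms $\eta f$. Here $\eta\in\{\xi,\omega\varphi,\omega\varphi'\}$, and $f$ is a polynomial in $a,a'$ without constant term. By (10) and Lemma 1(a),
$$\|[\eta]_{\lceil K\rceil}\|_p\preceq K^{-1/2},\qquad\|B_{\lceil K\rceil}\eta\|_p\preceq K^{1/2}.$$
Using (9), (11) and Hölder's inequality, we get
$$\|\Pi G\|_{3/2}+\|\Pi(Gb)\|_{3/2}\preceq K^{-1/2}\mathcal A. \tag{15}$$
The same bound holds for $|\mathbb EG|$ and $|\mathbb E\,Gb|$, since $\Pi$ preserves spatial means.

Multiply (4) by $a$ and use stationarity. This gives $D\|\partial_ya\|_2^2=\mathbb E\,Fb$. Inserting (6) and removing telescoping terms,
$$D\|\partial_ya\|_2^2=q\,\mathbb E\Big(\frac{b^3}3-\frac{b^2}2\Big)+\mathbb E\,Rb+\mathbb E\,Gb. \tag{16}$$

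For $b\le5/4$, the first integrand is at most $-b^2/12$. To bound the remaining event, take $m_1=\lceil\sqrt K\rceil$. Then
$$[b]_{m_1}\le1+|[\varphi]_{m_1}|+|[\varphi']_{m_1}|,$$
$$\|[\varphi]_{m_1}\|_p\preceq K^{-1/4},\qquad \|b-[b]_{m_1}\|_p\preceq K^{-1/2}.$$
So $b>5/4$ has probability smaller than any power of $1/K$, and its contribution is $\lesssim\varepsilon$.

Stationarity also gives $\mathbb E\,\dot a\,\Delta a=0$. Hence
$$\|\dot a\|_2^2+\|D\Delta a\|_2^2=\|\nabla F\|_2^2\preceq1.$$
By (7) and (11),
$$|\mathbb E\,Rb|=\big|\mathbb E\,(\mathcal K_0R)\,b-\mathbb E\,(\mathcal K_1R)(\dot b+D\Delta b)\big|\preceq\varepsilon.$$
Thus (16) yields
$$D\|\partial_ya\|_2^2+\|b\|_2^2\preceq\varepsilon+K^{-1/2}\mathcal A. \tag{17}$$

On the other hand, averaging (6) gives
$$q\|a\|_2^2=(q\chi-\mathbb Ej)+\tfrac q2\|b\|_2^2+\mathbb ER+\mathbb EG. \tag{18}$$
Here $|\mathbb ER|=|\mathbb E\,\mathcal K_0R|\preceq\varepsilon$. Combining (14), (15), (17) and (18), we find $\mathcal A^2\preceq\varepsilon+K^{-1/2}\mathcal A$. Therefore
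$$\mathcal A^2\preceq\varepsilon. \tag{19}$$

Now (18) gives $|\mathbb Ej-q\chi|\preceq\varepsilon$. Together with (14), this proves part (i).

## 4. Density profiles

### 4.1. Width of the histogram

Since $\langle u\rangle=0$, we have $\langle\tau\rangle-\rho=g+\langle a\rangle$. Likewise,
$$[\tau]_{\lceil K\rceil}-\rho=[\varphi]_{\lceil K\rceil}+[a]_{\lceil K\rceil}.$$
Both upper bounds in (ii) follow from (10), (19) and Lemma 1(a).

By (4) and (6),
$$J=q\chi+\chi\xi+q\ell(\tau-\rho)+\Gamma,\qquad\Gamma=R-\mu\psi-qaa'+G.$$
The exact stationary equation $D\Delta\langle\tau\rangle=\nabla\langle J\rangle$ thus becomes
$$A(\langle\tau\rangle-\rho)=\chi\nabla\xi+\nabla\langle\Gamma\rangle. \tag{20}$$

For some $p>1$ depending on $\delta$,
$$\|\Pi\langle\Gamma\rangle\|_p\lesssim K^{-1+\delta}. \tag{21}$$
Indeed, the four terms of $\Gamma$ are bounded as follows.

- By (7), $\langle R\rangle=\langle\mathcal K_0R\rangle-D\Delta\langle\mathcal K_1R\rangle$. Since $\Pi D\Delta=\Pi-1$, (11) applies.
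- We have $\|\mu\psi\|_p\lesssim1/K$.
- Interpolating between (19) and $\|a\|_4\preceq1$ gives $\|aa'\|_p\preceq\varepsilon^{2/p-1}$. This suffices for $p$ close to 1.
- The term $G$ is controlled by (15) and (19).

The operator $\Pi A=\Pi-1-q\Pi\nabla\ell$ is bounded on $L^1$, uniformly in $K$. Applying $\Pi$ to (20) therefore gives
$$\|\langle\tau\rangle-\rho\|_1\ge C^{-1}\|\Pi\nabla\xi\|_1-CK^{-1+\delta}.$$
The field $\Pi\nabla\xi$ is a linear form in $\xi$ whose coefficients have $\ell^2$ norm of order $K^{-1/2}$. Comparing its second and fourth moments shows that its $L^1$ norm has the same order. Since $\delta<1/2$, the lower bound in (ii) follows for $K\ge K_0$.

### 4.2. Shape of the histogram

Suppose $1/2\notin I$. By (1) and (20),
$$\langle\tau\rangle-\rho-g_0=\mathcal T\,\Pi\langle\Gamma\rangle,\qquad\mathcal T=A^{-1}\nabla(1-D\Delta).$$
Up to sign, the symbol of $\mathcal T$ is the limit as $\gamma\downarrow0$ of
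$$\mathsf t_\gamma(k,l)=\frac{(1-e^{-ik})(1+\Omega(l))}{\gamma+\lambda(k)+\Omega(l)} .$$

Away from half filling, $|\gamma+\lambda+\Omega|\gtrsim|k|+\Omega$ on $[-\pi,\pi]^2$. Also $|k\,\partial_k\lambda|\lesssim|k|$ and $|l\,\partial_l\Omega|\lesssim\Omega$. Hence
$$|k^{i_1}l^{i_2}\partial_k^{i_1}\partial_l^{i_2}\mathsf t_\gamma|\lesssim1,\qquad i_1,i_2\in\{0,1\},$$
uniformly in $K$ and $\gamma$.

By the Marcinkiewicz multiplier theorem and transference [12], a symbol with these bounds acts on $\ell^p(\mathbb Z^2)$, $1<p<\infty$, with norm depending only on the bounds and on $p$. For $\gamma>0$ its kernel is summable, and periodizing a summable kernel does not increase its operator norm. Letting $\gamma\downarrow0$, we see that $\mathcal T$ is bounded on $\ell^p$ of every torus, uniformly in $K$. With (21), this proves the estimate in (iii).

The same symbol bound shows that $g-g_0=-A^{-1}\nabla\mu\psi$ has $L^2$ norm $\lesssim1/K$. It therefore suffices to find the limiting histogram of $\sqrt K\,g$. Its variance is
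$$K\chi^2cq\;\frac1V\sum_{k,l}\frac{2(1-\cos k)}{|\mu+\lambda(k)+\Omega(l)|^2}.$$

For large $\kappa$, the sum can be replaced by an integral with vanishing error. Substitute $l=\theta/K$. The integrand is then dominated by a multiple of the integrable function $k^2/(|k|+\theta^2)^2$. The identity
$$\int_{-\infty}^\infty\frac{d\theta}{2\pi\,|\lambda+\theta^2|^2}=\frac1{4|\lambda|\operatorname{Re}\sqrt\lambda}$$
shows that the variance converges to (3).

By (10), $\sqrt K|\mathsf g|_\infty\to0$. Lindeberg's theorem then gives the Gaussian limit at a single site. For a Lipschitz function $\Phi$, the Efron–Stein inequality bounds the variance of $V^{-1}\sum_z\Phi(\sqrt Kg(z))$ by
$$CK|\mathsf g|_1^2/V\lesssim K^3/V\to0.$$
The histogram therefore converges in probability, which completes the proof of the theorem. ∎

## 5. Conclusion

The parabolic current and the single-peaked histogram predicted in [5] do not require columns to mix. They hold with errors that depend only on $p_x/p_y$, however large the lattice is. The histogram has width $(p_x/p_y)^{1/4+o(1)}$. Away from half filling, the profile is given to leading order by the linear equation (1), and its histogram is asymptotically Gaussian with variance $s^2\sqrt{p_x/p_y}$.

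Some questions remain. At fixed $p_x$, the theorem does not exclude coexistence with a density contrast as small as $(p_x/p_y)^{1/4-o(1)}$, or with a minority phase of correspondingly small volume. We have proved optimality of the exponent for the profile, but not for the current. At half filling the integral (3) diverges logarithmically, and we obtain the exponent but no limit law. The case $p_x\sim p_y$ is beyond this method.

## Appendix

### A.1. Proof of Lemma 1

We use Kunita's inequality [13], combined with Minkowski's and Young's inequalities. For predictable $H_e$ and $p\ge2$,
$$\Big\|\sum_e\int H_e\,(dN_e-r_edr)\Big\|\lesssim\Big(\int\sum_er_e\|H_e\|^2dr\Big)^{1/2}+\sup_{e,r}\|H_e\|. \tag{A.1}$$
Write $\nabla_ef=f(e^+)-f(e^-)$ and $\mathcal D(f)=\sum_er_e(\nabla_ef)^2$. Then $-(f,Af)\ge\frac q2\mathcal D(f)$.

**(a)** We may subtract $\bar f$. The integrand is then $\zeta_e\nabla_e\Phi_r$, with $\Phi_r=S_{t-r}^{\mathsf T}(f-\bar f)$. Differentiating $|\Phi_r|_2^2$ gives
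$$\sup_r|\Phi_r|_2^2+\int\mathcal D(\Phi_r)\,dr\lesssim|f-\bar f|_2^2.$$
Now apply (A.1).

**(b)** Extend $f_s$ by zero outside $[t-1,t]$, and take $\Phi_r=\int_r^tS^{\mathsf T}_{s-r}f_s\,ds$. Then $-\dot\Phi_r=A^{\mathsf T}\Phi_r+f_r$. Pairing this with $\Phi_r$ gives
$$\sup_r|\Phi_r|_2^2+\int\mathcal D(\Phi_r)\,dr\lesssim\iint_{r<s}|(f_s,S_{s-r}f_r)|\,dr\,ds. \tag{A.2}$$
Again apply (A.1).

**(c)** The quantity to be estimated is $\int(f_s,\tilde u_s\otimes\tilde u_s)\,ds$ on the product of two tori. Here $f_s$ is supported on the pairs $(z_1,z_1+e_1)$ with $z_1=(x,y_1)$, and its absolute value is at most $P_{t-s}(y_1-y)$.

Define $\Phi_r$ as in (b), using $S\otimes S$. Then (A.2) holds on the product torus. By (8), its right side is at most
$$\iint_{t-1<r<s<t}|P_{t-r}|_\infty\,|P_{s-r}|_2^2\,dr\,ds\lesssim K^{-2}. \tag{A.3}$$

Itô's formula expresses the quantity as two martingale terms plus
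$$\sum_e\int\zeta_e^2\,\nabla_e^{(1)}\nabla_e^{(2)}\Phi_r\,dN_e, \tag{A.4}$$
where the superscripts indicate the variable on which $\nabla_e$ acts.

The martingale integrands are $\zeta_e(\nabla_e^{(i)}\Phi_r,\tilde u_{r-})$, $i=1,2$. By the argument for (a), their norms are $\lesssim|\nabla_e^{(i)}\Phi_r|_2$. So (A.1)–(A.3) bound both martingale terms by $C/K$.

In (A.4), bound $\zeta_e^2$ by 1 and take absolute values of the coefficients. The mean of the resulting Poisson integral is at most
$$\int_0^\infty\Big(|\nabla Q_r|_2^2\,|P_r|_2^2+D|\partial_yP_r|_2^2\,(Q_r,Q_r')\Big)dr\lesssim K^{-1}.$$
Here we used the bounds
$$|\nabla Q_r|_2^2\lesssim(1+r)^{-3/2},\qquad |P_r|_2^2\lesssim K^{-1}(1+r^{-1/2}),$$
$$D|\partial_yP_r|_2^2\lesssim K^{-1}r^{-3/2},\qquad (Q_r,Q_r')\lesssim\min(r,1).$$
Each coefficient in (A.4) is at most $4|\Phi_r|_2\lesssim1/K$. By (A.1), the centred Poisson integral also has norm $\lesssim1/K$. ∎

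### A.2. Proof of Lemma 3

**(a)** Rescale $W$ so that $9T\sigma^p=1$. Index the walk by the time of the particle system. Cover $[0,H]$ by $\nu=\lceil H/T\rceil$ slabs $((i-1)T,iT]$, extending $Y$ and $\mathcal N$ if necessary. Let $\mathcal N_i$ count the Poisson points in slab $i$. For an integer $x_0$, put
$$W_{i,x_0}=\frac1T\int_{(i-1)T}^{iT}\ \max_{|x-x_0T|\le T+\mathcal N_i}W(x,Y_t,t)\,dt.$$

Condition on $Y$. Then $W_{i,x_0}$ is determined by $\mathcal F_{iT}$ and $\mathcal N_i$. Given $\mathcal F_{(i-2)T}$ and the earlier Poisson counts, its $p$th moment is at most $(8T+1)\sigma^p\le1$.

Lift $X$ to $\mathbb Z$. Its positions at the upper ends of the slabs, divided by $T$ and rounded down, give integers $x_i$. They satisfy
$$\int_0^HW\,dt\le T\sum_iW_{i,x_i}.$$
With probability tending to one, $\sum_i|x_{i+1}-x_i|\le5\nu$.

Fix a level $\vartheta>1$. Under this constraint, there are at most $(L_x+1)(C\nu/h)^{2h}$ ways to choose $h$ slabs and their values $x_i$. At least $h/2$ of the chosen slabs have the same parity. Successive conditioning therefore bounds the probability that all chosen $W_{i,x_i}$ exceed $\vartheta$ by $\vartheta^{-ph/2}$.

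Take $h=\lceil C_1\nu\vartheta^{-p/4}\rceil$ with $C_1$ large. The union bound then tends to zero. So the expected fraction of slabs with $W_{i,x_i}>\vartheta$ has upper limit at most $C_1\vartheta^{-p/4}$.

For every $H$, this expected fraction is also at most $V\vartheta^{-p}$, by taking the maximum over the torus. We may therefore integrate over $\vartheta$ and pass to the limit. This gives $\Lambda(W)\lesssim1$, as required.

**(b)** For a static field $W$, define
$$\mathcal M_TW(x,y)=\sum_{\tilde y}P_T(\tilde y-y)\ \mathbb E_{\mathsf N}\max_{|\tilde x-x|\le\mathsf N}W(\tilde x,\tilde y),$$
where $\mathsf N$ is Poisson with mean $3T$. The future increments of $Y$ and $\mathcal N$ are independent of the past of the walk and of the particle system. Hence
$$\mathbb E\,W(Z_{s+T})\le\mathbb E\,\mathcal M_TW(Z_s),\qquad\text{and so}\qquad \Lambda(W)\le\Lambda(\mathcal M_TW).$$

Set $T_i=2^iT$, $W_0=W$ and $W_{i+1}=\mathcal M_{T_i}W_i$. Bounding a maximum by an $\ell^p$ sum gives $\mathbb EW_1\lesssim T^{1/p}\|W\|_p$.

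A maximum within a row does not increase the influence of any row of $\omega$. The influences on $W_i$ are therefore bounded by $\mathcal I_i$, where $\mathcal I_0=\mathcal I$ and $\mathcal I_{i+1}=P_{T_i}*\mathcal I_i$. For $i\ge1$,
$$|\mathcal I_i|_2\le B\,|P_{T_{i-1}}|_2\lesssim B\big[(DT_{i-1})^{-1/4}+L_y^{-1/2}\big].$$

By McDiarmid's inequality [14], $W_i(z)$ is sub-Gaussian about its mean, with scale $|\mathcal I_i|_2$. The expected maximum over any $h$ sites is thus at most $\mathbb EW_i+C|\mathcal I_i|_2\sqrt{\ln h}$.

Let $i_*$ be the first $i\ge1$ with $DT_{i-1}\ge L_y^2$. For $1\le i<i_*$, translation invariance gives
$$\mathbb EW_{i+1}\le\mathbb EW_i+CB\,T_i^{-1/4}\sqrt{\ln T_i}.$$
These increments sum to at most $CBT^{-1/5}$. Finally,
$$\Lambda(W)\le\Lambda(W_{i_*})\le\mathbb E\max_zW_{i_*}(z)\le\mathbb EW_{i_*}+CB\sqrt{\ln V/L_y}.$$
This proves (b). ∎
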